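\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3.3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\colon}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}

\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Isotopy-invariant topological measures\\ on closed manifolds}
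\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected group of diffeomorphisms of a closed manifold $M$. We prove that $M$ carries a $G$-invariant simple topological measure if and only if $M$ does not split into two $G$-displaceable pieces and no isotopy in $G$ moves all points of $M$ in the same direction around a circle. Taking for $G$ the group of all isotopies, we obtain such measures on all manifolds with a nonzero twisted signature, among them the hyperbolic manifolds of even dimension. A simply connected manifold of dimension other than four has an isotopy-invariant topological measure exactly when its signature is nonzero. For the Hamiltonian group neither obstruction occurs, and so every closed symplectic manifold carries a symplectic quasi-measure in the sense of Entov and Polterovich.
\end{abstract}

\section{Introduction and results}

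In this paper we determine when a closed manifold carries a simple topological measure which is invariant under a prescribed group of isotopies. Two lines of work lead to this question. Zapolsky \cite{Z1} described the isotopy-invariant topological measures on closed orientable surfaces of genus at least two, and used a hyperbolic metric to find simple ones among them. One would like to know which other manifolds have such measures. Entov and Polterovich \cite{EP1} showed that topological measures invariant under Hamiltonian isotopies force intersections of subsets, and obtained them from Floer homology on a class of symplectic manifolds which includes the complex projective spaces. Here one would like to know whether they exist on every closed symplectic manifold.

The known constructions are each tied to a special class of spaces. When $H^1(M;\Z)=0$ one has Aarnes' theory of solid sets \cite{Aa2,K1}, which turns a volume form into a measure of median type and so answers the second question for these manifolds; compare \cite[Section 8]{EP1}. Outside this case there are the constructions of Grubb \cite{G} and Knudsen \cite{K2} in Aarnes genus one, and those of Py, Rosenberg and Zapolsky \cite{P,R,Z1,Z2} on surfaces. We know of no earlier existence criterion which allows an arbitrary fundamental group, and of no earlier study of isotopy-invariant topological measures in dimensions above two.

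We need some terminology. Throughout, $M$ is a closed connected smooth manifold of positive dimension. As in \cite{Z1}, a \emph{submanifold} $W$ is compact and of codimension zero, and $W^i$ is the closure of its complement. An \emph{isotopy in} a group $G\subset\Diff(M)$ is a smooth path $g_t\in G$, $t\in[0,1]$, with $g_0=\id$. We call $G$ \emph{connected} if each of its elements is the endpoint of an isotopy in $G$. A compact set $K$ is \emph{$G$-displaceable} if $gK\cap K=\varnothing$ for some $g\in G$.

There are two evident obstructions to the existence of an invariant simple measure. We say that $M$ is \emph{$G$-bisectable} if there is a submanifold $W$ such that both $W$ and $W^i$ are $G$-displaceable. Next, given a smooth map $f\fc M\to\R/\Z$ and an isotopy $g_t$, write $f\circ g_t=f+u_t$, where $u_t\fc M\to\R$ depends continuously on $t$ and $u_0=0$. We say that the isotopy \emph{drifts} if for some $f$ the function $u_1$ is everywhere positive. Our main result is that nothing else can go wrong.

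\begin{thm}\label{main}
Let $G$ be a connected group of diffeomorphisms of $M$. There is a $G$-invariant simple topological measure on $M$ if and only if $M$ is not $G$-bisectable and no isotopy in $G$ drifts.
\end{thm}

Why should two conditions suffice? To build a simple topological measure one has to choose, coherently for all hypersurfaces $Y$, one of the pieces into which $Y$ cuts $M$. In \cite{Z1} this is the piece whose geodesic representative contains a given point. In place of geodesic representatives we use the action of $\pi_1(M)$ on the tree dual to the lift of $Y$, which isotopies do not change. If the action is irreducible, we take the center of three ends, reached by three random walks which are sampled once for all $Y$. If it is dihedral, we take the vertex fixed by a chosen reflection. If it fixes an end, the absence of drift lets us measure how far a hypersurface can be pushed. If it fixes a vertex, the absence of bisections lets us apply Zorn's lemma. These four rules turn out never to conflict.

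When the first cohomology vanishes, the measures can be prescribed as freely as one could hope.

\begin{thm}\label{prescribed}
Let $G$ be connected, let $H^1(M;\Z)=0$, and suppose that $M$ is not $G$-bisectable. Let $\cK$ be a $G$-invariant family of nonempty compact connected sets, any two of which intersect. Then some $G$-invariant simple topological measure equals $1$ on all members of $\cK$. In particular, a compact connected set fails to be $G$-displaceable if and only if it has measure $1$ for some $G$-invariant topological measure.
\end{thm}

Now let $G=\Diff_0(M)$ consist of all diffeomorphisms isotopic to the identity. A $G$-invariant measure is then called \emph{isotopy-invariant}. Both obstructions are ruled out by intersection forms.

\begin{thm}\label{existence}
Suppose that the Euler characteristic of $M$ is odd, or that a finite oriented cover of $M$ has nonzero signature with coefficients in some flat, possibly indefinite, Hermitian bundle. Then $M$ carries an isotopy-invariant simple topological measure. This applies to manifolds of nonzero signature, to hyperbolic manifolds of even dimension, and to products of manifolds of these two kinds.
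\end{thm}

For hyperbolic surfaces this recovers the existence statement of \cite{Z1}. In the opposite direction we have the following result, which concerns all topological measures, simple or not. The signature is taken to be zero in dimensions not divisible by four.

\begin{thm}\label{signature}
A manifold of odd dimension has no isotopy-invariant topological measure. A simply connected manifold of dimension different from four has one if and only if its signature is nonzero.
\end{thm}

Finally, let $M$ be symplectic. In \cite[Section 8]{EP1} a topological measure is called a \emph{symplectic quasi-measure} if it is $\Symp_0(M)$-invariant and vanishes on $\Ham(M)$-displaceable closed sets. It is never a measure, since $M$ is covered by finitely many such sets.

\begin{thm}\label{symplectic}
Every closed connected symplectic manifold carries a $\Ham(M)$-invariant simple topological measure, and also a symplectic quasi-measure.
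\end{thm}

We should say what this does not give. The quasi-state of a symplectic quasi-measure satisfies all the axioms of a symplectic quasi-state from \cite{EP1}, except possibly additivity on Poisson-commuting pairs. That property is automatic on surfaces \cite[Theorem 8.1]{EP1}, and we do not prove it in higher dimensions. The question from \cite{EP2} about nonlinear symplectic quasi-states on symplectically aspherical manifolds (see also \cite{D}) is therefore not answered here.

Here is the plan. Section \ref{selectors} reduces the construction of simple measures to that of selectors, and shows that the conditions of Theorem \ref{main} are necessary. Section \ref{trees} studies dual trees. In Section \ref{applications} we deduce Theorems \ref{existence}, \ref{signature} and \ref{symplectic} from Theorem \ref{main}, and extend the Py--Rosenberg measure to products of surfaces. Section \ref{construction} constructs invariant selectors, which completes the proofs of Theorems \ref{main} and \ref{prescribed}.

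\section{Topological measures and selectors}\label{selectors}

\subsection{Topological measures}

A \emph{topological measure} \cite{Aa1} on a compact Hausdorff space $X$ assigns a number $\tau(A)\in[0,1]$ to each open or closed set $A$, in such a way that
\begin{enumerate}
\item $\tau(X)=1$, and $\tau(K)+\tau(K^c)=1$ for compact $K$;
\item $\tau$ is monotone on compact sets and additive on pairs of disjoint compact sets;
\item $\tau(U)=\sup\{\tau(K)\,|\,K\subset U\text{ compact}\}$ for open $U$.
\end{enumerate}
It is \emph{simple} if it takes only the values $0$ and $1$. Topological measures can be pushed forward by continuous maps. On a space of dimension at most one every topological measure extends to a measure \cite{Wh,GL}. In particular, a simple topological measure on the circle is a Dirac measure.

If $W\subset M$ is a submanifold, then $W^c\subset W^i$, and so
\begin{equation}\label{cover}
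\tau(W)+\tau(W^i)\geq 1\,.
\end{equation}
We shall also use that whenever a compact set $K$ lies in an open set $U$, there is a submanifold $W\subset U$ with $K\subset\Int W$. One can take a regular sublevel set of a smooth function.

\subsection{Selectors}

\begin{defin}
A \emph{hypersurface} is a closed two-sided smooth submanifold $Y\subset M$ of codimension one, possibly disconnected or empty. Its \emph{cells} are the connected components of $Y$ and of $M-Y$. A \emph{selector} assigns to each hypersurface $Y$ one of its cells $c(Y)$, in such a way that
\[Y\subset Y'\quad\Longrightarrow\quad c(Y')\subset c(Y)\,.\]
It is \emph{$G$-invariant} if $c(gY)=g\,c(Y)$ for all $g\in G$ and all $Y$.
\end{defin}

Given a selector $c$, call a submanifold $W$ \emph{large} if $c(\partial W)\subset W$. For compact $K$ put $\tau(K)=1$ if all submanifolds containing $K$ in their interior are large, and $\tau(K)=0$ otherwise. Put $\tau(K^c)=1-\tau(K)$.

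\begin{prop}\label{selector_measure}
This $\tau$ is a simple topological measure. If $c$ is $G$-invariant, then so is $\tau$.
\end{prop}

\begin{proof}
A cell of $\partial W$ either lies in $W$ or misses $W$. Therefore, for any hypersurface $Y\supset\partial W$, the submanifold $W$ is large if and only if $c(Y)\subset W$. Taking $Y=\partial W$ or $Y=\partial W\sqcup\partial W'$, we find:
\begin{itemize}
\item[(a)] at least one of $W,W^i$ is large;
\item[(b)] if $W\subset\Int W'$ and $W$ is large, then $W'$ is large;
\item[(c)] two disjoint submanifolds are never both large, and their union is large if and only if one of them is.
\end{itemize}
Also $M$ is large and $\varnothing$ is not. Axiom (i) and monotonicity follow at once.

Let $K,K'$ be disjoint compact sets. They lie in the interiors of disjoint submanifolds, so by (c) they do not both have measure $1$. If both have measure $0$, then by (b) these disjoint submanifolds can be chosen not to be large, and (c) gives $\tau(K\cup K')=0$. If one of them has measure $1$, then so does the union. This proves (ii).

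For (iii), let $U=K^c$. If $\tau(K)=1$, all compact subsets of $U$ have measure $0$ by (ii). If $\tau(K)=0$, take $W$ which is not large with $K\subset\Int W$. Then $W^i\subset U$ is large by (a), and $\tau(W^i)=1$ by (b). The assertion about invariance is immediate.
\end{proof}

The sufficiency in Theorem \ref{main} is thus a consequence of the next statement, proved in Section \ref{construction}.

\begin{thm}\label{selector_exists}
If $G$ is connected, $M$ is not $G$-bisectable and no isotopy in $G$ drifts, then there is a $G$-invariant selector.
\end{thm}

\subsection{The two obstructions}

\begin{prop}\label{necessity}
If $M$ has a $G$-invariant simple topological measure $\tau$, then $M$ is not $G$-bisectable and no isotopy in $G$ drifts.
\end{prop}

\begin{proof}
A $G$-displaceable compact set has measure at most $\frac12$, hence $0$. By \eqref{cover}, $M$ is not $G$-bisectable.

Fix $f\fc M\to\R/\Z$. For $u\in C(M)$ the measure $(f+u)_*\tau$ is concentrated at one point $z(u)\in\R/\Z$. If $u,v\in C(M)$, the fibers $(f+u)^{-1}(z(u))$ and $(f+v)^{-1}(z(v))$ both have measure $1$, so they have a common point $x$. Thus
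\[z(v)-z(u)=v(x)-u(x)\mod 1\,.\]
It follows that $z$ is $1$-Lipschitz, and so lifts to a $1$-Lipschitz function $Z\fc C(M)\to\R$. When $\|u-v\|<\frac12$, the congruence above becomes the equality $Z(v)-Z(u)=v(x)-u(x)$. Subdividing the segment from $0$ to $u$, we obtain
\[Z(u)-Z(0)\geq\min u\qquad\text{for all }u\in C(M)\,.\]
Now let $g_t$ be an isotopy in $G$, with $f\circ g_t=f+u_t$. By invariance $z(u_t)=z(0)$ for all $t$, so the continuous function $Z(u_t)$ is constant. Hence $\min u_1\leq0$.
\end{proof}

\section{Dual trees}\label{trees}

\subsection{The tree of a hypersurface}

Fix a connected regular cover $p\fc\wh M\to M$ with $H^1(\wh M;\Z)=0$, for instance the universal cover. Its deck group $\Gamma$ is finitely generated.

\begin{defin}
For a hypersurface $Y$, let $T_Y$ be the graph whose vertices are the components of $\wh M-p^{-1}(Y)$ and whose edges are the components of $p^{-1}(Y)$. An edge joins the vertices lying on its two sides.
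\end{defin}

This graph is a tree, because an edge lying on a cycle would be dual to a nonzero class in $H^1(\wh M;\Z)$. The group $\Gamma$ acts on $T_Y$, without inversions since $Y$ is two-sided. The quotient $D_Y=T_Y/\Gamma$ is a finite graph, whose vertices and edges are the cells of $Y$.

Two maps between these trees will be used. If $Y\subset Y'$, then collapsing the edges which lie over $Y'-Y$ gives an equivariant map $\pi\fc T_{Y'}\to T_Y$. It sends each cell of $Y'$ to the cell of $Y$ containing it. Next, an isotopy $g_t$ of $M$ lifts to an isotopy of $\wh M$ which commutes with $\Gamma$. It therefore induces an equivariant isomorphism $T_Y\to T_{g_1Y}$, which acts on cells as $g_1$ does.

\subsection{The four types}

We recall some standard facts about a finitely generated group acting on a tree $T$ without inversions \cite{S,CM}. The action is \emph{elliptic} if it fixes a vertex. Otherwise the group contains a hyperbolic element, and the union $T^{\min}$ of the axes of the hyperbolic elements is an invariant subtree contained in every invariant subtree. In this case exactly one of the following holds:
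\begin{enumerate}
\item the group fixes an end of $T$; we call such an action \emph{circular};
\item $T^{\min}$ is a line and some element exchanges its ends; the action is \emph{dihedral};
\item there are two hyperbolic elements whose axes have no common end; the action is \emph{irreducible}.
\end{enumerate}
The \emph{type} of a hypersurface $Y$ is the type of the action of $\Gamma$ on $T_Y$. It is preserved by isotopies. The word ``circular'' is explained by the following lemma.

\begin{lemma}\label{one_cycle}
If $Y$ is circular, then $D_Y$ contains exactly one cycle, and this cycle is the image of $T_Y^{\min}$.
\end{lemma}

\begin{proof}
Let $b\fc T_Y\to\R$ be a Busemann function of a fixed end $\xi$. Then $b(\gamma x)=b(x)+\beta(\gamma)$ for a homomorphism $\beta\fc\Gamma\to\Z$, and $\gamma$ is hyperbolic exactly when $\beta(\gamma)\neq0$. Let $\beta(\Gamma)=\ell\Z$ with $\ell>0$, choose $\gamma_0$ with $\beta(\gamma_0)=\ell$, and let $L$ be its axis. All translates of $L$ have $\xi$ as an end, so their union is connected, and therefore equals $T_Y^{\min}$. In the sequence
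\[L/\langle\gamma_0\rangle\longrightarrow T_Y^{\min}/\Gamma\overset{b}{\longrightarrow}\R/\ell\Z\]
the first map is onto and the composition is bijective. Hence $T_Y^{\min}/\Gamma$ is a cycle.

Assign to each vertex outside $T_Y^{\min}$ the first edge of the path leading from it to $T_Y^{\min}$. This is an equivariant bijection onto the set of edges outside $T_Y^{\min}$. So the connected graph $D_Y$ has as many edges as vertices, and contains no other cycle.
\end{proof}

\begin{lemma}\label{refinement}
Let $Y\subset Y'$, and write $T=T_Y$, $T'=T_{Y'}$.
\begin{enumerate}
\item If $Y'$ is elliptic, then so is $Y$.
\item If $Y$ is elliptic and $Y'$ is not, then $T$ has exactly one fixed vertex, and $\pi$ maps $T'^{\min}$ to this vertex.
\item If neither is elliptic, then they have the same type. In the dihedral case $\pi$ maps the line $T'^{\min}$ onto the line $T^{\min}$.
\end{enumerate}
\end{lemma}

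\begin{proof}
(i) The image of a fixed vertex is fixed.

(ii) The preimage of a fixed vertex is an invariant subtree, so it contains $T'^{\min}$. Distinct vertices have disjoint preimages.

(iii) The map $\pi$ takes a ray to a ray or a segment, and a line to a line, a ray or a segment; segments may be points.

Suppose that $T'$ has a fixed end, and consider a ray converging to it. Any translate of this ray eventually coincides with it. If its image were a segment, the last vertex of the segment would be fixed by $\Gamma$. So the image is a ray, and it defines a fixed end of $T$.

Suppose that $T'$ is dihedral. An invariant ray or segment in $T$ would contain a fixed vertex, so $\pi(T'^{\min})$ is an invariant line. Its ends are exchanged along with those of $T'^{\min}$.

Suppose that $T'$ is irreducible, and let $\gamma$ be hyperbolic in $T$. Then $\gamma$ is hyperbolic in $T'$, and its axis in $T$ consists of the uncollapsed edges of its axis in $T'$. If $\alpha_1,\alpha_2$ are hyperbolic in $T'$ with no common end, then for large $k$ the elements $\alpha_1$, $\alpha_2$, $\alpha_1^k\alpha_2\alpha_1^{-k}$ have pairwise disjoint pairs of ends. One of the three, say $\delta$, has no end in common with $\gamma$. For large $j$ both ends of $\gamma'=\delta^j\gamma\delta^{-j}$ are close to the attracting end of $\delta$, and so differ from the ends of $\gamma$. The axes of $\gamma$ and $\gamma'$ thus share finitely many edges in $T'$, and hence in $T$. So $T$ is irreducible.
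\end{proof}

\section{Invariant measures and intersection forms}\label{applications}

In this section we take Theorem \ref{main} for granted. Until subsection \ref{symplectic_manifolds} the group is $\Diff_0(M)$, and we omit it from the terminology.

\subsection{From intersection forms to measures}

Let $\dim M=2n$. Let $E$ be either the constant coefficient system $\F_2$ or, if $M$ is oriented, a flat complex vector bundle with a parallel nondegenerate Hermitian form. The space $V=H_n(M;E)$ carries a nondegenerate intersection pairing. In the second case the pairing is Hermitian, after multiplication by $\sqrt{-1}$ if $n$ is odd, and we denote its signature by $\sigma(M;E)$.

For a submanifold $W$ let $V_W\subset V$ be the image of $H_n(W;E)$. This subspace does not change when $W$ is moved by an isotopy, and disjoint submanifolds give orthogonal subspaces. Moreover,
\begin{equation}\label{duality}
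V_W=(V_{W^i})^\perp\,.
\end{equation}
Indeed, $V_W$ is the kernel of the map from $V$ to $H_n(M,W;E)=H_n(W^i,\partial W^i;E)$, and the latter space is dual to $H_n(W^i;E)$ under the intersection pairing.

\begin{prop}\label{metabolic}
If $M$ is bisectable or has a drifting isotopy, then some subspace of $V$ equals its own orthogonal complement.
\end{prop}

\begin{proof}
By \eqref{duality} it is enough to find $W$ such that the pairing vanishes both on $V_W$ and on $V_{W^i}$. If $W$ is displaced by $g$, then $V_W=V_{gW}$ is orthogonal to itself. This settles the bisectable case.

Suppose that $g_t$ drifts with respect to $f$. Let $W$ be the preimage under $f$ of a closed arc whose endpoints are distinct regular values. Then $W^i$ is the preimage of the complementary arc. Consider the cover
\begin{equation}\label{cyclic}
M_f=\{(x,s)\in M\times\R\,|\,f(x)=s\bmod1\}\,.
\end{equation}
Both $W$ and $W^i$ lift diffeomorphically to compact subsets of $M_f$. The isotopy lifts to $(x,s)\mapsto(g_t(x),s+u_t(x))$. Since $\min u_1>0$, a high iterate of this lift displaces any given compact set. The intersection pairing on $H_n(W;E)$ can be computed in $M_f$, so it vanishes. The same is true of $W^i$.
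\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose that $M$ has no isotopy-invariant simple topological measure. By Theorem \ref{main} it is bisectable or has a drifting isotopy. Isotopies lift to covers, so the same holds for every finite connected cover of $M$. By Proposition \ref{metabolic}, all twisted signatures of the oriented finite covers vanish. If $\dim M=2n$, the same proposition shows that $\dim H_n(M;\F_2)$ is even, and this dimension is congruent to $\chi(M)$ modulo $2$. In odd dimensions $\chi(M)=0$. This proves the first assertion.

Twisted signatures are multiplicative up to sign under products. It remains to treat hyperbolic manifolds, which we do in the next example.
\end{proof}

\subsection{Examples}

\begin{exam}\label{hyperbolic}
Let $M$ be hyperbolic of dimension $2n$. After passing to a finite cover we may assume that $\pi_1(M)$ is a subgroup of $\Spin(2n,1)$. Indeed, the preimage in $\Spin(2n,1)$ of the orientation-preserving part of $\pi_1(M)$ is a finitely generated linear group. It is therefore residually finite, and has a subgroup of finite index not containing $-1$.

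The spin representation of $\Spin(2n,1)$ preserves a Hermitian form, for which the two half-spin representations of $\Spin(2n)$ are orthogonal and definite of opposite signs. The associated flat bundle thus splits into definite subbundles, $E=E^+\oplus E^-$, which are the half-spinor bundles of $M$. For any such splitting, the twisted signature theorem \cite{L,Me} states that
\[\sigma(M;E)=\pm\Big\langle\ch(E^+-E^-)\prod_{j=1}^n\frac{x_j}{\tanh(x_j/2)}\,,[M]\Big\rangle\,,\]
where $x_j$ are the formal roots of $TM$. Here $\ch(E^+-E^-)=\pm\prod_j(e^{x_j/2}-e^{-x_j/2})$, which is the Euler class up to sign. Hence $\sigma(M;E)=\pm2^n\chi(M)$, and this is nonzero by the Gauss--Bonnet theorem.
\end{exam}

\begin{exam}
When the form on $V\neq0$ is definite, there is also an explicit measure, in general not simple. Put
\[\tau_0(W)=\dim V_W/\dim V\,.\]
This function is normalized, monotone and isotopy-invariant. It is additive on disjoint unions, since orthogonal subspaces meet trivially. By \eqref{duality}, and because $W^i$ can be pushed into its own interior, $\tau_0(W)+\sup\{\tau_0(W')\,|\,W'\cap W=\varnothing\}=1$. By \cite[Proposition 2.8]{Z1}, $\tau_0$ extends to a unique topological measure, which is isotopy-invariant.

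Take an orientable surface $\Sigma$ of genus $g\geq2$, and the rank two bundle $E$ given by a lift of its hyperbolic holonomy to $\Spin(2,1)$. The holonomy is irreducible, so $H_0(\Sigma;E)=H_2(\Sigma;E)=0$. Thus $\dim V=4g-4=|\sigma(\Sigma;E)|$, and the form is definite. If the boundary circles of $W$ are non-contractible, their holonomies are hyperbolic, so $H_*(\partial W;E)=0$. The Mayer--Vietoris sequence then gives $\dim V_W=-2\chi(W)$, that is, $\tau_0(W)=-\chi(W)/(2g-2)$. By \cite[Theorems 1.1 and 1.4]{Z1} we have obtained the Py--Rosenberg measure. By the K\"unneth formula the form is again definite for a product of such surfaces, so this measure has an analogue on every such product.
\end{exam}

\subsection{Manifolds without invariant measures}

A submanifold with three pairwise disjoint isotopic copies has measure at most $\frac13$ for every isotopy-invariant topological measure. In view of \eqref{cover}, no such measure exists if both $W$ and $W^i$ have this property.

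\begin{lemma}\label{three_copies}
Let $W$ be a regular sublevel set of a Morse function on $M$, containing only critical points of index at most $n$. Assume one of the following:
\begin{enumerate}
\item $\dim M>2n$;
\item $\dim M=2n\geq6$ and $M$ is simply connected; the critical points of index $n$ in $W$ lie on one level, above the other critical points in $W$; each of them is a cycle in the handle complex of $W$; and the intersection form vanishes on $H_n(W;\Z)$.
\end{enumerate}
Then $W$ has three pairwise disjoint isotopic copies.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the downward gradient flow. The compact set $Q=\bigcap_{t\geq0}\phi_t(W)$ is the union of the descending cells of the critical points in $W$. For large $t$, $\phi_t(W)$ lies in any given neighborhood of $Q$. So it suffices to find three disjoint isotopic copies of $Q$. Let $X$ be a union of pairwise disjoint copies already found. Choose $g\in\Diff_0(M)$ such that all cells of $gQ$ are transverse to all cells of $X$. In case (i), $gQ$ is disjoint from $X$, as required.

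In case (ii), let $Q'\subset Q$ and $X'\subset X$ be the unions of the cells of dimension less than $n$. They are compact, and $gQ'\cap X=gQ\cap X'=\varnothing$ by transversality. Thus $gQ\cap X$ consists of finitely many transverse intersection points of $n$-cells.

Let $e\subset gQ$ and $e'\subset X$ be $n$-cells. By assumption $e$ can be completed to a cycle by a chain in a small neighborhood of $gQ'$, and $e'$ by a chain in a small neighborhood of $X'$. These chains create no new intersections. Both cycles represent classes coming from $H_n(W;\Z)$, so the algebraic intersection number of $e$ and $e'$ is zero.

The open manifold $M-(gQ'\cup X')$ is simply connected, because the deleted set has codimension at least four. Since $n\geq3$, Whitney disks in it can be taken with interiors disjoint from all the $n$-cells. The Whitney trick \cite[\S6]{Mi} now removes the intersection points in pairs, by ambient isotopies applied to $gQ$.
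\end{proof}

The splitting used below is in the spirit of Winkelnkemper's decomposition of manifolds of signature zero as twisted doubles \cite{Wi}.

\begin{proof}[Proof of Theorem \ref{signature}]
Let $F$ be a self-indexing Morse function on $M$. If $\dim M=2n+1$, put $W=\{F\leq n+\frac12\}$. Case (i) of Lemma \ref{three_copies} applies to $W$, and also to $W^i$, which is a sublevel set of $-F$. So there is no invariant measure.

Let $M$ be simply connected of dimension $2n\neq4$. If the signature is nonzero, Theorem \ref{existence} applies. If $n=1$, then $M$ is the union of two disks, each of which has three disjoint copies. So let $n\geq3$ and let the signature be zero.

The intersection form on $H=H_n(M;\Z)/\text{torsion}$ is unimodular, and is either skew-symmetric or symmetric of signature zero. In both cases $H$ has a direct summand $L$ with $L=L^\perp$ \cite{MH}. Let $C_*$ be the handle complex of $F$, and let $A\subset C_n$ be the group of cycles whose classes lie in $L$. It is a direct summand of $C_n$, and it contains all boundaries. By the basis theorem \cite[Theorem 7.6]{Mi} we may assume that the critical points $e_1,\dots,e_k$ of index $n$ are such that $e_1,\dots,e_r$ form a basis of $A$. Lower the critical value of $e_1,\dots,e_r$ slightly. Let $W$ be a regular sublevel set containing these points and the critical points of smaller index, and no others.

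Then $W$ satisfies condition (ii) of Lemma \ref{three_copies}, and the image of $H_n(W;\Z)$ in $H$ is $L$. Now consider $W^i$ and $-F$. The handle complex of $-F$ is the transpose of $C_*$, and the $n$-handles of $W^i$ are the dual basis vectors $e_{r+1}^*,\dots,e_k^*$. These vanish on $A$, hence on boundaries, so they are cycles of the transposed complex. The image of $H_n(W^i;\Z)$ in $H$ is orthogonal to $L$, so it lies in $L$, and the intersection form vanishes on it. Thus the lemma applies to $W^i$ as well.
\end{proof}

\begin{rem}
The Whitney trick is not available in dimension four. We do not know whether a smooth simply connected four-manifold of signature zero can carry an isotopy-invariant topological measure.
\end{rem}

\subsection{Symplectic manifolds}\label{symplectic_manifolds}

\begin{proof}[Proof of Theorem \ref{symplectic}]
Let $(M,\omega)$ have dimension $2n$, and let $G=\Ham(M)$. A $G$-displaceable compact set has less than half of the total volume, because two disjoint nonempty compact sets cannot cover $M$. So $M$ is not $G$-bisectable. If $g_t$ is generated by the Hamiltonian $H_t$, with vector field $X_t$, then for any $f\fc M\to\R/\Z$
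\[\int_Mu_1\,\omega^n=\int_0^1\Big(\int_Mdf(X_t)\,\omega^n\Big)dt=\pm n\int_0^1\Big(\int_Mdf\wedge dH_t\wedge\omega^{n-1}\Big)dt=0\]
by Stokes' theorem. So no isotopy in $G$ drifts. Theorem \ref{main} gives a $G$-invariant simple topological measure $\tau$, which necessarily vanishes on $G$-displaceable closed sets.

By \cite{Aa1}, topological measures correspond bijectively to quasi-states. These are the monotone functionals $\zeta\fc C(M)\to\R$ with $\zeta(1)=1$ which are linear on singly generated subalgebras. The correspondence is given by $\tau(K)=\inf\{\zeta(F)\,|\,F\geq1_K\}$. Consider the set of $G$-invariant quasi-states which vanish on functions with $G$-displaceable support. It is convex, and compact under pointwise convergence. It is nonempty, since it contains the quasi-state of $\tau$. The group $\Symp_0(M)$ acts on it by continuous affine maps through the quotient $\Symp_0(M)/G$, which is abelian \cite[Chapter 10]{MS}. By the Markov--Kakutani theorem there is a fixed point. A displaceable closed set has a displaceable closed neighborhood, so the topological measure of this fixed point is a symplectic quasi-measure.
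\end{proof}

\begin{rem}
This argument uses no Floer theory. When $H^1(M;\Z)=0$, Floer theory can be brought in through Theorem \ref{prescribed}. For example, the superheavy sets of \cite{EP3}, taken with respect to a fixed idempotent, form a $\Ham(M)$-invariant family of pairwise intersecting sets. So one invariant simple topological measure gives mass $1$ to all the connected ones.
\end{rem}

\begin{rem}
Simplicity matters in Theorem \ref{main}. Translations of the two-torus drift, so none of its symplectic quasi-measures is simple.
\end{rem}

\section{Proof of existence of invariant selectors}\label{construction}

We now assume the hypotheses of Theorem \ref{selector_exists}. For each of the four types we give a rule which chooses a cell $c(Y)$ of every hypersurface of that type. Each rule will have three properties:
\begin{itemize}
\item[(S1)] $c(gY)=g\,c(Y)$ for all $g\in G$;
\item[(S2)] if $Y\subset Y'$ both have the type in question, then $c(Y')\subset c(Y)$;
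\item[(S3)] if $Y$ is elliptic, then $c(Y)$ is the image of a fixed vertex or a fixed edge of $T_Y$; otherwise it is the image of a vertex of $T_Y^{\min}$.
\end{itemize}
The hypothesis on bisections is used only in the elliptic case, and the hypothesis on drift only in the circular case.

\subsection{Elliptic hypersurfaces}\label{elliptic}

The argument here is an equivariant form of the familiar extension of a linked system of sets to a maximal one \cite{V}.

Call a connected hypersurface $S$ \emph{full} if $p^{-1}(S)$ is connected. Then $T_S$ is a single edge fixed by $\Gamma$, so $S$ divides $M$ into two connected submanifolds, its \emph{sides}. Let $\cS$ be the set of all sides of full hypersurfaces. It is invariant under $G$ and under $W\mapsto W^i$. A subset of $\cS$ is \emph{linked} if it is $G$-invariant and any two of its members intersect. By Zorn's lemma every linked subset is contained in a maximal one. Fix a maximal linked subset $\cL$.

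\begin{lemma}
For each $W\in\cS$, at least one of $W,W^i$ belongs to $\cL$.
\end{lemma}

\begin{proof}
Suppose that neither does. The union of $\cL$ with the orbit of $W$ is not linked. So either $W$ is $G$-displaceable, or it misses a member of $\cL$, which then lies in $\Int W^i$. Likewise, either $W^i$ is $G$-displaceable, or a member of $\cL$ lies in $\Int W$.

Since $M$ is not $G$-bisectable, $W$ and $W^i$ are not both displaceable. The disjoint sets $\Int W$ and $\Int W^i$ cannot both contain members of $\cL$. In the two remaining cases a member of $\cL$ lies in a displaceable set. It is then disjoint from one of its own translates, which is impossible.
\end{proof}

Let $Y$ be elliptic. The fixed set of $\Gamma$ in $T_Y$ is a nonempty subtree $F_Y$. It is finite, since it embeds in $D_Y$, and its edges are the full components of $Y$. Let each edge of $F_Y$ point towards those of its sides which belong to $\cL$. Every edge points in at least one direction; call it \emph{balanced} if it points in both.

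Two distinct edges never point away from each other, since the corresponding members of $\cL$ would be disjoint. There are therefore two possibilities. Either there is exactly one balanced edge, and all other edges point towards it, or no edge is balanced, and there is a unique vertex towards which all edges point. Let $c(Y)$ be this edge or this vertex.

Property (S3) holds by construction, and (S1) holds because $\cL$ is $G$-invariant. To check (S2), let $Y\subset Y'$ be elliptic. Every edge of $F_Y$ is an edge of $F_{Y'}$, and points in the same directions in both trees. If $c(Y')$ is an edge of $F_Y$, then it is balanced and equals $c(Y)$. Otherwise $\pi$ maps $c(Y')$ to a vertex of $F_Y$. In this case no edge of $F_Y$ is balanced, and all of them point towards this vertex, which is therefore $c(Y)$.

\subsection{Irreducible hypersurfaces}

Let $w_k=\gamma_1\cdots\gamma_k$ be the random walk on $\Gamma$ whose steps are independent and uniformly distributed on a finite symmetric generating set. We use the following special case of \cite[Theorem 1.1]{MT}. If $\Gamma$ acts irreducibly on a countable tree $T$ and $v$ is a vertex, then $w_kv$ almost surely converges to an end of $T$, and the distribution of this end has no atoms. The limit does not depend on $v$.

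The space of hypersurfaces of $M$ with the $C^\infty$ topology is separable, and isotopy classes are open in it. So there are countably many isotopy classes, and hence countably many trees $T_Y$ up to equivariant isomorphism. We can therefore fix three sample paths $w_k^{(1)},w_k^{(2)},w_k^{(3)}$ which converge to three distinct ends in every irreducible $T_Y$. Indeed, almost every independent triple has this property.

Three distinct ends of a tree have a center, the unique vertex common to the three lines joining them. Let $c(Y)$ be the image in $D_Y$ of the center of our three ends. Since $v$ may be taken in $T_Y^{\min}$, the center lies in $T_Y^{\min}$, which gives (S3). An equivariant isomorphism of trees preserves the three limits, which gives (S1).

For (S2), note that the center is characterized by the following property: for each edge, it lies on the side which contains $w_k^{(j)}v$ for all large $k$, for at least two values of $j$. If $Y\subset Y'$, each edge of $T_Y$ is an edge of $T_{Y'}$, and its sides in $T_{Y'}$ are the preimages of its sides in $T_Y$. As $\pi$ is equivariant, it takes the center to the center.

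\subsection{Dihedral hypersurfaces}

For each normal subgroup $N\subset\Gamma$ with infinite dihedral quotient, fix $r_N\in\Gamma$ whose image in $\Gamma/N$ has order two.

Let $Y$ be dihedral, and let $N$ be the kernel of the action on the line $T_Y^{\min}$. Then $\Gamma/N$ is infinite dihedral, and $r_N$ acts on the line as a reflection. Its fixed point on the line is a vertex, because there are no inversions. Let $c(Y)$ be the image of this vertex in $D_Y$. Properties (S1) and (S3) are immediate.

If $Y\subset Y'$ are dihedral, then $\pi$ maps one line onto the other by Lemma \ref{refinement}. An element of $\Gamma$ acts trivially on either line exactly when it fixes one of the uncollapsed edges of that line, so the two kernels coincide. Thus $\pi$ takes the fixed vertex of $r_N$ to the fixed vertex of $r_N$, which is (S2).

\subsection{Circular hypersurfaces}

From each pair $\pm a$ of primitive classes in $H^1(M;\Z)$ pick one class, and fix a smooth map $f\fc M\to\R/\Z$ representing it. Let $M_f$ be the infinite cyclic cover \eqref{cyclic}, with height function $s$ and deck transformation $\theta(x,s)=(x,s+1)$. The maps
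\[\wh g(x,s)=(g_1(x),s+u_1(x))\,,\]
where $g_t$ ranges over the isotopies in $G$, form a group $\wh G$ commuting with $\theta$.

Call a set $U\subset M_f$ a \emph{half-space} if $\{s\geq C\}\subset U\subset\{s\geq-C\}$ for some $C$. We measure how far it can be pushed by the number
\[h(U)=\sup_{\wh g\in\wh G}\ \inf_{\wh gU}\,s\,.\]

\begin{lemma}\label{height}
The number $h(U)$ is finite. Moreover, $h(\wh gU)=h(U)$ for $\wh g\in\wh G$, $h(\theta U)=h(U)+1$, and $h(U)\geq h(U')$ whenever $U\subset U'$.
\end{lemma}

\begin{proof}
Only the finiteness needs proof. Certainly $h(U)\geq-C$. Suppose that $s>C+1$ on $\wh gU$. Every $x\in M$ has a lift $(x,s)$ with $C\leq s\leq C+1$, and this lift lies in $U$. Then $s+u_1(x)>C+1\geq s$. So $u_1$ is everywhere positive and the isotopy drifts, contrary to our assumption. Hence $h(U)\leq C+1$.
\end{proof}

Let $Y$ be circular. There is a map $M\to D_Y$ which sends a collar of each component of $Y$ onto the corresponding edge, and the rest of $M$ to the vertices. It is surjective on fundamental groups. By Lemma \ref{one_cycle}, $H^1(D_Y;\Z)\cong\Z$, and its generators pull back to a pair $\pm a_Y$ of primitive classes. Let $f$ be the map fixed for this pair.

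The graph dual to the preimage of $Y$ in $M_f$ is the universal cover of $D_Y$, which is a line with finite trees attached. The edges of the line are compact hypersurfaces $S_j\subset M_f$, $j\in\Z$, namely the lifts of the nonseparating components of $Y$. Number them consecutively so that $\theta S_j=S_{j+\ell}$, where $\ell>0$ is the length of the cycle. Let $U_j$ be the closed side of $S_j$ on which $s$ is bounded below. It is a half-space, and $U_{j+1}\subset U_j$. By Lemma \ref{height} the sequence $h(U_j)$ is nondecreasing, and $h(U_{j+\ell})=h(U_j)+1$. So there is a unique $j$ with
\[h(U_j)\leq0<h(U_{j+1})\,.\]
Let $c(Y)$ be the image in $D_Y$ of the vertex between $S_j$ and $S_{j+1}$.

This image lies on the cycle, so (S3) follows from Lemma \ref{one_cycle}. For $g\in G$ we have $a_{gY}=\pm a_Y$. A lift $\wh g$ carries the half-spaces of $Y$ to those of $gY$ and preserves $h$, which gives (S1).

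Let $Y\subset Y'$ be circular. The map $M\to D_Y$ factors up to homotopy through $D_{Y'}$, so $a_Y=\pm a_{Y'}$. The half-spaces of $Y$ form a subsequence of those of $Y'$. The vertex chosen for $Y'$ lies in each of these half-spaces with $h\leq0$, and outside each one with $h>0$. It therefore collapses to the vertex chosen for $Y$, which is (S2).

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{selector_exists}]
The four rules define $c(Y)$ for all $Y$, and $c$ is $G$-invariant by (S1). Let $Y\subset Y'$. If they have the same type, then $c(Y')\subset c(Y)$ by (S2). Otherwise, by Lemma \ref{refinement}, $Y$ is elliptic, $Y'$ is not, and $\pi$ maps $T_{Y'}^{\min}$ to the only fixed vertex of $T_Y$. By (S3), $c(Y)$ is the image of this vertex, while $c(Y')$ is the image of a vertex of $T_{Y'}^{\min}$. So again $c(Y')\subset c(Y)$.
\end{proof}

Together with Propositions \ref{selector_measure} and \ref{necessity}, this proves Theorem \ref{main}.

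\begin{proof}[Proof of Theorem \ref{prescribed}]
Take $\wh M=M$. Then $\Gamma$ is trivial, all hypersurfaces are elliptic, and all connected ones are full. The members of $\cS$ which contain some member of $\cK$ form a linked subset. Choose $\cL$ in subsection \ref{elliptic} to contain it. Let $c$ be the resulting selector and $\tau$ its measure.

Let $K\in\cK$, and let $W$ be a submanifold with $K\subset\Int W$. Being connected, $K$ lies in one component $C\subset W$ of $M-\partial W$. Let $S$ be a component of $\partial W$. Pushing the side of $S$ which contains $K$ slightly into its own interior, we obtain a member of $\cL$ disjoint from the other side. That other side is therefore not in $\cL$. So every edge of $T_{\partial W}$ points only towards $C$, and $c(\partial W)=C\subset W$. Hence $\tau(K)=1$.

For the last assertion, apply this to the orbit of a compact connected set which is not $G$-displaceable. Conversely, a set of measure $1$ for an invariant topological measure meets all its translates.
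\end{proof}

\end{document}
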